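\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Matrix models for the complex half-liberations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L89, 46L67, 46L05}
\keywords{Noncommutative sphere, Half-liberation, Matrix model}

\begin{abstract}
Banica and Bichon constructed faithful matrix models for the half-liberated spheres $S^{N-1}_{\mathbb C,K}$. We settle the matrix model problem for all the other easy complex spheres, which are indexed by the semigroups $D\subset\mathbb N$. At $N\geq3$, the matrix models are jointly faithful on the $C^*$-algebra precisely when $D$ is empty or a half-line, and on the coordinate algebra precisely when $D\neq\{0\}$. The same holds for the corresponding quantum groups $U_N\subset G\subsetneq U_N^+$. We also turn the inclusion $X_{1/K-class}\subset X^{(K)}$ into an exact formula, valid for any closed subspace $X$ of the free sphere, and we answer the questions of Banica and Bichon on the limit spheres.
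\end{abstract}

\maketitle

\section*{Introduction}

A noncommutative manifold is usually given by generators and relations, and one would like to know how much of it can be seen by solving these relations with matrices. Banica and Bichon studied this question in \cite{bb1} for the closed subspaces $X$ of the free complex sphere, that is, for the quotients $C(X)$ of the following algebra:
$$C(S^{N-1}_{\mathbb C,+})=C^*\left(z_1,\ldots,z_N\Big|\sum_iz_iz_i^*=\sum_iz_i^*z_i=1\right)$$

The representations of dimension $\leq K$ determine a subspace $X^{(K)}$, and we have:
$$X_{class}=X^{(1)}\subset X^{(2)}\subset\ldots\subset X^{(\infty)}\subset X$$

A faithful matrix model $C(X)\subset M_K(C(T))$ gives $X=X^{(K)}$. The equality $X=X^{(\infty)}$ means that the matrix models are jointly faithful, or in other words that $C(X)$ is residually finite dimensional (RFD).

The main theorem of \cite{bb1}, which extends the $2\times2$ models of \cite{bdu}, provides a faithful $K\times K$ model for the $K$-half-liberated sphere $S^{N-1}_{\mathbb C,K}$. For $X$ invariant under the $K$-th roots of unity, it provides one for $X_{1/K-class}=X\cap S^{N-1}_{\mathbb C,K}$ too, so that $X_{1/K-class}\subset X^{(K)}$. Four larger spheres appear in \cite{bb1}, and are not covered by this theorem:
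$$S^{N-1}_{\mathbb C,\infty^-}\subset S^{N-1}_{\mathbb C,\infty}\subset S^{N-1}_{\mathbb C,*}\subset S^{N-1}_{\mathbb C,+}$$

The second of them was further studied in \cite{bb2}. Mang and Weber \cite{mw1}, \cite{mw2} then found all the easy quantum groups $U_N\subset G\subset U_N^+$. Besides the series from \cite{bb1}, there is one such quantum group $U_{N,D}$ for each additive semigroup $D\subset\mathbb N=\{0,1,2,\ldots\}$. Mang \cite{ma1} described these quantum groups in terms of wreath graph products. Each of them has a sphere $S_D^{N-1}$, and the four spheres above correspond to $D=\emptyset,[2,\infty),[1,\infty),[0,\infty)$. At the free end of the family, Chirvasitu \cite{ch1}, \cite{ch2} proved that the matrix models separate the coordinate algebra of $U_N^+$.

We solve here the matrix model problem for this whole family of spheres. Let $X=S_D^{N-1}$ with $N\geq3$. Our main result, Theorem \ref{thm:main}, states that $X$ has no faithful model of finite size, and that there are three cases:
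\begin{enumerate}
\item If $D$ is empty or is a half-line $[d,\infty)$, then $X^{(\infty)}=X$.
\item If $D=\{0\}$, then $X^{(\infty)}$ is the proper algebraic submanifold $S^{N-1}_{\mathbb C,\infty^-}$.
\item For any other $D$, the subspace $X^{(\infty)}\subset X$ is proper and Zariski dense, and is therefore not algebraic.
\end{enumerate}

At $N=2$ the same holds after removing $0$ from $D$. In particular the matrix models are jointly faithful for the four spheres above. In cases (2) and (3) the algebra $C(X)$ does not even have a faithful trace, and here we use the negative solution of the Connes embedding problem \cite{jnv}. The theorem also holds for the quantum groups $U_{N,D}$, with one exception: we do not treat the $C^*$-algebra of $U_N^+$ itself, for $N\geq3$.

Our second result concerns the models of fixed size. For any closed subspace $X$ of the free sphere, with no symmetry assumption, we prove that:
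$$X^{(K)}\cap S^{N-1}_{[K,\infty)}=\bigcup_{L\leq K}X_{1/L-class}$$

Here $[K,\infty)$ cannot be replaced by a larger half-line when $K\geq2$. These results answer the three questions on spheres in \cite[Section 8]{bb1}: the sphere $S^{N-1}_{\mathbb C,\infty^-}$ differs from $S^{N-1}_{\mathbb C,\infty}$, it has no finite presentation, and it is the union of the spheres $S^{N-1}_{\mathbb C,K}$. We also solve, for the free sphere, the presentation problem stated in \cite[Section 6]{bb1}.

The paper is organized as follows. In Sections 1--2 we introduce the spheres $S_D^{N-1}$, and describe their representations by means of a polar decomposition. Section 3 deals with the models of fixed size. Sections 4--5 contain the proof of (1), and Sections 6--7 the ingredients for (2) and (3). In Section 8 we put everything together.

\section{Half-liberated manifolds}

All the $C^*$-algebras and morphisms are unital, and $N\geq2$. Let $X\subset S^{N-1}_{\mathbb C,+}$ be a closed subspace. A \emph{point} of $X$ is the image of the tuple $z=(z_1,\ldots,z_N)$ under a representation of $C(X)$, or under a morphism to another $C^*$-algebra. A subspace is determined by its irreducible points. Intersections and unions of subspaces correspond to sums and intersections of ideals. Since primitive ideals are prime, an irreducible point of a finite union belongs to one of its members.

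We denote by $X^{(K)}$, resp. $X^{(\infty)}$, the smallest closed subspace containing the points of $X$ of dimension $\leq K$, resp. of finite dimension. By \cite[Proposition 2.3]{bb1}, the irreducible points of $X^{(K)}$ are exactly those of $X$ having dimension $\leq K$.

Let $\mathcal O(X)\subset C(X)$ be the $*$-algebra generated by the coordinates. We say that $X$ is algebraic if it is defined by $*$-polynomial relations, and that $Y\subset X$ is \emph{Zariski dense} if $\mathcal O(X)\to\mathcal O(Y)$ is injective. A proper Zariski dense subspace is never algebraic, since any polynomials defining it would vanish on $X$.

To a monomial $z_{i_1}^{e_1}\cdots z_{i_k}^{e_k}$, with $e_r\in\{1,*\}$, we associate heights $h_0=0,h_1,\ldots,h_k$, by going up by $1$ at each letter $z_i$, and down by $1$ at each letter $z_i^*$. The \emph{level} of the $r$-th letter is $l_r=\min(h_{r-1},h_r)$. If $z_i=x_it$ with $t$ unitary, and $x_i^{(n)}=t^nx_it^{-n}$, then:
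\begin{equation}\label{eq:level}
z_{i_1}^{e_1}\cdots z_{i_k}^{e_k}=\big(x_{i_1}^{(l_1)}\big)^{e_1}\cdots\big(x_{i_k}^{(l_k)}\big)^{e_k}\,t^{h_k}
\end{equation}

A pairing of the word $(e_1,\ldots,e_k)$ is called matching if each string joins a symbol $1$ to a symbol $*$. By a semigroup we mean a subset $D\subset\mathbb N$, possibly empty, such that $D+D\subset D$. The \emph{half-lines} are the semigroups $[d,\infty)$ with $0\leq d\leq\infty$, the value $d=\infty$ standing for $D=\emptyset$.

\begin{theorem}[\cite{mw1}, \cite{mw2}]
The easy quantum groups $U_N\subset G\subset U_N^+$ are those coming from the following categories of matching pairings, drawn on one line:
\begin{enumerate}
\item $\mathcal S_K$, with $K\geq1$: the two legs of each string have the same level modulo $K$.
\item $\mathcal I_D$, with $D$ a semigroup: the two legs of each string have the same level, and two strings of levels $m,n$ may cross only if $|m-n|\notin D$.
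\end{enumerate}
\end{theorem}

For a pairing $\pi$ we set $\delta_\pi(i)=1$ if the multi-index $i$ is constant on the strings, and $\delta_\pi(i)=0$ otherwise. The quantum group of a category $\mathcal C$ is obtained from $U_N^+$ by requiring the vectors $\xi_\pi=(\delta_\pi(i))_i$, with $\pi\in\mathcal C$, to be fixed by the corresponding tensor products $u^{\otimes e}$ of copies of $u$ and $\bar u$. We always use its full $C^*$-algebra. Its sphere is the following affine homogeneous space, in the sense of \cite{ba2}.

\begin{definition}
The sphere $S^{N-1}_{\mathcal C}\subset S^{N-1}_{\mathbb C,+}$ is defined by $z_\pi=1$ for $\pi\in\mathcal C$, where:
$$z_\pi=\sum_{i_1,\ldots,i_k}\delta_\pi(i)\,z_{i_1}^{e_1}\cdots z_{i_k}^{e_k}$$
For $\mathcal C=\mathcal I_D$ we denote the sphere by $S_D^{N-1}$, and the quantum group by $U_{N,D}$. For any closed subspace $X\subset S^{N-1}_{\mathbb C,+}$ we set $X_D=X\cap S_D^{N-1}$.
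\end{definition}

Recall from \cite{bb1} that $S^{N-1}_{\mathbb C,K}$ is defined by the commutation of all the products $z_{i_1}\cdots z_{i_K}$ and their adjoints, and that $U_N^+\subset S^{N^2-1}_{\mathbb C,+}$ via $z_{ij}=u_{ij}/\sqrt N$.

\begin{proposition}\label{prop:basic}
Let $\mathcal C$ be one of the above categories, with quantum group $G$.
\begin{enumerate}
\item We have $G=U_N^+\cap S_{\mathcal C}^{N^2-1}$. In particular $U_{N,D}=(U_N^+)_D$.
\item For any unit vector $\eta\in\mathbb C^N$, the tuple $u\eta\in C(G)^N$ is a point of $S_{\mathcal C}^{N-1}$.
\item For $\mathcal C=\mathcal S_K$ we have $S_{\mathcal C}^{N-1}=S^{N-1}_{\mathbb C,K}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $z=u/\sqrt N$ we have $z_\pi=\|\xi_\pi\|^{-2}\xi_\pi^*u^{\otimes e}\xi_\pi$. Since $u^{\otimes e}$ is unitary, this equals $1$ precisely when $\xi_\pi$ is fixed.

(2) For $z=u\eta$ we have $z_\pi=\xi_\pi^*u^{\otimes e}\eta^{\otimes e}=\xi_\pi^*\eta^{\otimes e}=1$.

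(3) The proof of \cite[Theorem 5.4]{bb1} embeds $C(S^{N-1}_{\mathbb C,K})$ into $C((S^{N-1}_\mathbb C)^K)\rtimes\mathbb Z_K$ via $z_i\mapsto x_it$, where $x_i$ are the coordinates of the first factor and $t$ is the cyclic shift. Thus \eqref{eq:level} gives $z_\pi=1$ for $\pi\in\mathcal S_K$.

For the converse, observe that if $F,F'$ are monomials, then the letters of $F^*F'$ have the levels that they had in $F$ and $F'$, up to a common shift. Let $F=F'$ be one of the commutation relations defining $S^{N-1}_{\mathbb C,K}$. Each letter has the same level modulo $K$ on both sides. By summing over all the indices we get
\begin{equation}\label{eq:four}
\sum(F-F')^*(F-F')=z_{\pi_1}-z_{\pi_2}-z_{\pi_3}+z_{\pi_4}
\end{equation}
with $\pi_1,\ldots,\pi_4\in\mathcal S_K$. This vanishes on $S_{\mathcal C}^{N-1}$, so $F=F'$ holds there.
\end{proof}

\section{Polar forms}

We show here that any point can be written as $z=xt$, in such a way that the relations of $S_D^{N-1}$ become commutation relations between the tuples $x^{(n)}$. We denote by $W^*(\cdot)$ the generated von Neumann algebra.

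\begin{definition}
Let $z$ be a point of $S^{N-1}_{\mathbb C,+}$ on a Hilbert space $H$. Given a factorization $z_i=x_it$ with $t$ unitary, we set $M_n=t^nW^*(x)t^{-n}$. We call it a polar form if:
$$M_0=W^*(x_ix_j^*)=W^*(x_i^*x_j)$$
\end{definition}

Observe that $x$ is again a point of the free sphere. For a polar form we have $M_0=W^*(z_iz_j^*)$ and $M_{-1}=W^*(z_i^*z_j)$.

\begin{proposition}\label{prop:polar}
Any point $z$ has a polar form, with $t\in W^*(z)$.
\end{proposition}

\begin{proof}
Let $\mathcal L\subset M_2(W^*(z))$ be the von Neumann algebra generated by the operators $Z_i=z_i\otimes e_{12}$. It contains the following projections:
$$e=\sum_iZ_iZ_i^*=1\otimes e_{11}\quad,\quad f=\sum_iZ_i^*Z_i=1\otimes e_{22}$$

Only the alternating words in $Z_i,Z_j^*$ can be nonzero, so $e\mathcal Le=W^*(z_iz_j^*)$ and $f\mathcal Lf=W^*(z_i^*z_j)$. We claim that $e\sim f$ in $\mathcal L$.

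We use the comparison theory of projections \cite[Chapter V]{tak}. The row $(Z_1,\ldots,Z_N)$ shows that $e\precsim f^{\oplus N}$, and similarly $f\precsim e^{\oplus N}$. Thus, for $c$ a central projection, $ce$ is finite if and only if $cf$ is finite. After cutting by a central projection we can therefore assume that $e,f$ are both finite, or both properly infinite. In the first case $\mathcal L$ is finite, and the above formulae show that $e,f$ have the same center-valued trace. In the second case $e\precsim f^{\oplus N}\sim f$, and likewise $f\precsim e$. In both cases $e\sim f$.

We obtain a unitary $t$ such that $t\otimes e_{12}\in\mathcal L$. Then $x_i=z_it^*$ belongs to $W^*(z_iz_j^*)=W^*(x_ix_j^*)$, and this algebra equals $tW^*(z_i^*z_j)t^*=W^*(x_i^*x_j)$.
\end{proof}

Fix a semigroup $D$. To each $n\in\mathbb N\setminus D$ we associate a family of relations. At $n=0$ these are:
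$$[z_az_b^*,z_pz_q^*]=0\eqno(R_0)$$

At $n\geq1$, we set $I=\{1,\ldots,n-1\}\cap D$ and $J=\{1,\ldots,n-1\}\setminus D$, and the relations are
$$[Q,z_pz_q^*]=0\quad,\quad Q=\sum z_{i_{n-1}}^*\cdots z_{i_1}^*\,z_a^*z_b\,z_{j_1}\cdots z_{j_{n-1}}\eqno(R_n)$$
where the sum is over the indices $i_r=j_r$ with $r\in J$, all the other indices being free. The semigroup property will be used in the following form:
\begin{equation}\label{eq:semi}
r\notin D,\quad k\in D\cup\{0\},\quad k<r\quad\implies\quad r-k\notin D
\end{equation}

\begin{theorem}\label{thm:polar}
For a point with polar form $z=xt$, the following are equivalent:
\begin{enumerate}
\item $z$ is a point of $S_D^{N-1}$.
\item The relations $(R_n)$ hold for all $n\in\mathbb N\setminus D$.
\item $[M_m,M_n]=0$ whenever $|m-n|\notin D$.
\end{enumerate}
Moreover, $(3)\Rightarrow(1)$ holds for any factorization $z=xt$ with $t$ unitary.
\end{theorem}

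\begin{proof}
$(1)\Rightarrow(2)$ Write $(R_n)$ as $F=F'$, and form the sum \eqref{eq:four} over the free indices. It is enough to check that the four pairings belong to $\mathcal I_D$. At $n=0$ this is clear, all the levels being equal.

Let $n\geq1$. Up to a common shift, the letters with indices $a,b$ have level $0$, those with indices $i_r,j_r$ have level $r$, and those with indices $p,q$ have level $n$. There are inner strings, coming from the sums defining $Q$, with levels in $J$, and outer strings, coming from the free indices, with levels in $I\cup\{0,n\}$. Two inner strings never cross. An inner string of level $r$ can only cross outer strings of level $k\in I\cup\{0\}$ with $k<r$. Two outer strings can only cross if their levels are $n$ and $k\in I\cup\{0\}$. All these crossings are allowed, by \eqref{eq:semi}.

$(2)\Rightarrow(3)$ We prove that $[M_0,M_n]=0$ for $n\notin D$, by induction on $n$. At $n=0$ this is $(R_0)$. Let $n\geq1$, and denote by $x^I_j$, $x^J_j$ the products of the elements $x^{(r)}_{j_r}$ over $r\in I$, resp. $r\in J$, in increasing order. By \eqref{eq:semi} and the induction hypothesis we have:
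$$x^{(1)}_{j_1}\cdots x^{(n-1)}_{j_{n-1}}=x^J_jx^I_j$$

Also $x_j^J$ commutes with $M_0$, and $\sum_j(x_j^J)^*x_j^J=1$. Thus \eqref{eq:level} gives:
$$t^nQt^{-n}=(x^I_i)^*\,x_a^*x_b\,x^I_j$$

By $(R_n)$ these elements commute with $M_n$. So do the elements $x^I_j$, again by \eqref{eq:semi} and the induction hypothesis. Since $\sum_jx^I_j(x^I_j)^*=1$, we conclude that the elements $x_a^*x_b$ commute with $M_n$, and they generate $M_0$.

$(3)\Rightarrow(1)$ Let $\pi\in\mathcal I_D$, and rewrite $z_\pi$ by using \eqref{eq:level}, where $h_k=0$. Choose a string whose legs are as close as possible. Any letter between these legs belongs to a string crossing the chosen one, and so commutes with both legs. We can therefore bring the two legs together, and the sum over their common index is $1$. By removing the strings one by one in this way, the remaining letters keeping their superscripts, we get $z_\pi=1$.
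\end{proof}

We can now identify the remaining complex spheres from \cite{bb1}. The sphere $S^{N-1}_{\mathbb C,*}$ is given by the commutativity of each of the families $\{z_iz_j^*\}$ and $\{z_i^*z_j\}$, see \cite[Proposition 3.2]{bb1}. For $S^{N-1}_{\mathbb C,\infty}$ the union of these families must be commutative. For $S^{N-1}_{\mathbb C,\infty^-}$, all the monomials of final height $0$ must commute.

\begin{corollary}\label{cor:ident}
The spheres $S^{N-1}_{\mathbb C,+}$, $S^{N-1}_{\mathbb C,*}$, $S^{N-1}_{\mathbb C,\infty}$, $S^{N-1}_{\mathbb C,\infty^-}$ are the spheres $S^{N-1}_{[d,\infty)}$ with $d=0,1,2,\infty$ respectively. At $N=2$, the spaces $S_D^1$ and $U_{2,D}$ depend only on $D\setminus\{0\}$.
\end{corollary}

\begin{proof}
The cases $d=0,1,2$ follow from condition (3). At $d=\infty$, condition (3) and \eqref{eq:level} show that the monomials of final height $0$ commute, and this in turn implies (2).

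For the last assertion we must show that $(R_0)$ is automatic at $N=2$. For the sphere, with $p=z_1z_1^*$ and $w=z_1z_2^*$, the defining relations give $z_2z_2^*=1-p$, $pw=wp$ and $ww^*=w^*w=p-p^2$. For $U_2^+$ we use Banica's embedding $\mathcal O(U_2^+)\subset\mathcal O(\mathbb T)*\mathcal O(SU_2)$, $u_{ij}\mapsto\zeta v_{ij}$, from \cite{ba1}.
\end{proof}

Let us call $X$ \emph{freely symmetric} if $zv=(z_1v,\ldots,z_Nv)$ is a point of $X$ whenever $z$ is a point of $X$ and $v$ is a unitary on the same Hilbert space. Both $S^{N-1}_{\mathbb C,+}$ and $U_N^+$ are freely symmetric. Let $A_D(X)$ be the universal $C^*$-algebra generated by points $x^{(n)}$ of $X$, with $n\in\mathbb Z$, such that $C^*(x^{(m)})$ and $C^*(x^{(n)})$ commute whenever $|m-n|\notin D$. The group $\mathbb Z=\langle\tau\rangle$ acts on it by the shift.

\begin{corollary}\label{cor:crossed}
If $X$ is freely symmetric, we have an embedding
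$$C(X_D)\subset A_D(X)\rtimes\mathbb Z\quad,\quad z_i\mapsto x_i^{(0)}\tau$$
and any representation of $C(X_D)$ extends to the crossed product, on the same Hilbert space.
\end{corollary}

\begin{proof}
The morphism exists by the last assertion of Theorem \ref{thm:polar}. If $z=xt$ is a polar form of a point of $X_D$, then $x=zt^*$ is a point of $X$, and $x^{(n)}\mapsto t^nxt^{-n}$, $\tau\mapsto t$ is the required extension. Injectivity follows.
\end{proof}

For $X=U_N^+$, the use of such graph products is due to Mang \cite[Chapter 3]{ma1}. What we will need is the above $C^*$-algebraic form, together with the extension property.

\section{Models of fixed size}

We set $X_{1/L-class}=X\cap S^{N-1}_{\mathbb C,L}$, for any closed subspace $X$. With $\beta(y)=\sum_iz_i^*yz_i$, Theorem \ref{thm:polar} shows that $S^{N-1}_{[K,\infty)}$ is defined by finitely many relations:
$$[z_az_b^*,z_pz_q^*]=0\quad,\quad[\beta^n(z_a^*z_b),z_pz_q^*]=0\quad(0\leq n\leq K-2)$$

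These relations single out the half-classical part of $X^{(K)}$:

\begin{theorem}\label{thm:fixed}
For any closed subspace $X\subset S^{N-1}_{\mathbb C,+}$ and any $K\geq1$ we have:
$$X^{(K)}\cap S^{N-1}_{[K,\infty)}=\bigcup_{L\leq K}X_{1/L-class}$$
In particular, if $X\subset S_D^{N-1}$ with $D\subset[K,\infty)$, then $X^{(K)}$ is equal to this union.
\end{theorem}

\begin{proof}
By \cite[Corollaries 5.2 and 5.5]{bb1}, the sphere $S^{N-1}_{\mathbb C,L}$ is contained in $S^{N-1}_{\mathbb C,\infty^-}=S^{N-1}_\emptyset$, and its irreducible points have dimension $\leq L$. This gives ``$\supset$''.

Conversely, let $z=xt$ be a polar form of an irreducible point of $S^{N-1}_{[K,\infty)}$, of dimension $L\leq K$. Let $B_r$ be the algebra generated by $M_0,\ldots,M_{r-1}$, with $B_0=\mathbb C$. The $L+1$ algebras $B_0\subset\ldots\subset B_L$ are commutative by Theorem \ref{thm:polar}, so their dimensions lie between $1$ and $L$. Thus $B_r=B_{r+1}$ for some $r<L$. This algebra $B$ contains $M_0$, and we have $tBt^*\subset B_{r+1}=B$, hence $tBt^*=B$.

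By irreducibility, $t$ permutes cyclically the $m$ minimal projections of $B$. Then $t^m$ commutes with $B$ and with $t$, so it is a scalar. If $\xi\neq0$ lies in the range of a minimal projection, the orthogonal vectors $\xi,t\xi,\ldots,t^{m-1}\xi$ span a reducing subspace, so $m=L$. It follows that $z_{i_1}\cdots z_{i_L}\in Bt^L=B$, so $z$ is a point of $S^{N-1}_{\mathbb C,L}$.
\end{proof}

For $K\geq2$ the half-line in Theorem \ref{thm:fixed} is optimal, because of:

\begin{proposition}\label{prop:sharp}
For $1\leq d<\infty$, the sphere $S^{N-1}_{[d,\infty)}$ has a point of dimension $d+1$ which does not belong to $S^{N-1}_{[d+1,\infty)}$.
\end{proposition}

\begin{proof}
Let $e_0,\ldots,e_d$ be an orthonormal basis, let $p$ be the projection onto $\mathbb Ce_0$, and define a unitary $t$ by:
$$te_r=e_{r+1}\quad(r\leq d-2)\quad,\quad te_{d-1}=\frac{e_0+e_d}{\sqrt2}\quad,\quad te_d=\frac{e_0-e_d}{\sqrt2}$$

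With $x=(1-2p,1,\ldots,1)/\sqrt N$, the factorization $z=xt$ is a polar form, and $M_0=span(1,p)$. The projection $t^npt^{-n}$ commutes with $p$ for $0\leq n<d$, but not for $n=d$. We conclude by Theorem \ref{thm:polar}.
\end{proof}

\begin{corollary}
We have $S^{N-1}_{\mathbb C,\infty^-}\neq S^{N-1}_{\mathbb C,\infty}$, and $S^{N-1}_{\mathbb C,\infty^-}$ cannot be defined by finitely many polynomial relations between the coordinates.
\end{corollary}

\begin{proof}
The first assertion follows from the case $d=2$ above. Now let $P$ be a $*$-polynomial of degree $\leq k$, with $k\geq1$. If $z=xt$ is such that $x^{(-k)},\ldots,x^{(k-1)}$ generate a commutative $C^*$-algebra, then \eqref{eq:level} gives
$$P(z)=\sum_hf_h\big(x^{(-k)},\ldots,x^{(k-1)}\big)t^h$$
with functions $f_h\in C((S^{N-1}_\mathbb C)^{2k})$ depending only on $P$. If $P$ vanishes on $S^{N-1}_\emptyset$, then by evaluating in $C((S^{N-1}_\mathbb C)^{\mathbb Z})\rtimes\mathbb Z$ we get $f_h=0$ for all $h$. Thus $P$ vanishes on $S^{N-1}_{[2k,\infty)}$, which is strictly larger by Proposition \ref{prop:sharp}.
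\end{proof}

\section{The half-line case}

We now let the size of the models go to infinity. Observe that any morphism from $C(X)$ to an RFD algebra factorizes through $C(X^{(\infty)})$.

\begin{lemma}\label{lem:group}
For $m\geq1$ and $1\leq d\leq\infty$, the full $C^*$-algebra of the following group is RFD:
$$\Gamma_{m,d}=\left\langle a,t\ \Big|\ a^m=1,\ [a,t^nat^{-n}]=1\ \text{ for }\ 0<n<d\right\rangle$$
\end{lemma}

\begin{proof}
For $d<\infty$ this group is an HNN extension of the finite group $\mathbb Z_m^d$, so it has a free subgroup $F$ of finite index $k$, see \cite[II.2.6]{ser}. Any representation is contained in the one induced from its restriction to $F$, so $C^*(\Gamma_{m,d})\subset M_k(C^*(F))$. This latter algebra is RFD by Choi's theorem \cite{cho}.

For $d=\infty$ our group is $\mathbb Z_m\wr\mathbb Z$. It is amenable, so its canonical trace is faithful on the full $C^*$-algebra. This trace is a limit of traces coming from the finite quotients $\mathbb Z_m\wr\mathbb Z_k$, and the result follows.
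\end{proof}

\begin{theorem}\label{thm:half}
If $X$ is freely symmetric and $D=[d,\infty)$ with $1\leq d\leq\infty$, then $X_D^{(\infty)}=X_D$.
\end{theorem}

\begin{proof}
Let $z=xt$ be a polar form of a point of $X_D$. Since $0\notin D$, the algebra $M_0$ is commutative, and the joint spectrum of $x$ lies in $X_{class}$. By the spectral theorem, $x$ is a norm limit of tuples $x'=\sum_{r=1}^my_rp_r$, where $y_r\in X_{class}$, and where $p_r\in M_0$ are projections summing up to $1$. The points of a closed subspace on a given Hilbert space form a norm closed set, so it is enough to show that $x't$ is a point of $X_D^{(\infty)}$.

By Theorem \ref{thm:polar}, the unitaries $a=\sum_re^{2\pi ir/m}p_r$ and $t$ define a representation of $\Gamma_{m,d}$. Thus $x't$ is the image of the tuple $(\sum_ry_rP_r)t$ over $C^*(\Gamma_{m,d})$, where $P_r$ are the spectral projections of the generator $a$. This tuple is a point of $X$ by free symmetry, and of $S_D^{N-1}$ by the last assertion of Theorem \ref{thm:polar}. By Lemma \ref{lem:group} it is a point of $X_D^{(\infty)}$.
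\end{proof}

Together with Theorem \ref{thm:fixed}, the case $d=\infty$ gives:

\begin{corollary}
We have $S^{N-1}_{\mathbb C,\infty^-}=\bigcup_{K\geq1}S^{N-1}_{\mathbb C,K}$.
\end{corollary}

\section{The free spheres}

The remaining half-line, $D=\mathbb N$, needs a different method. We will compress $z_2,\ldots,z_N$ to finite dimensional subspaces, and then rebuild $z_1$. The rebuilding uses the Halmos dilation, as in Choi's argument for the free groups \cite{cho}.

\begin{lemma}\label{lem:dil}
Let $V,Y_2,\ldots,Y_N$ be operators on a finite dimensional Hilbert space $E$, and set $A=\sum_{i\geq2}Y_i^*Y_i$ and $B=\sum_{i\geq2}Y_iY_i^*$. If $A,B,V$ are contractions and $VA=BV$, then
$$\big(V(1-A)^{1/2},Y_2,\ldots,Y_N\big)$$
is the upper left corner of a point of $S^{N-1}_{\mathbb C,+}$ on $E\oplus E$.
\end{lemma}

\begin{proof}
Since $V^*V$ commutes with $A$, and $VV^*$ commutes with $B$, the unitary
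$$W=\begin{pmatrix}V&(1-VV^*)^{1/2}\\(1-V^*V)^{1/2}&-V^*\end{pmatrix}$$
satisfies $W(A\oplus B)=(B\oplus A)W$. We can take $Z_1=W(1-(A\oplus B))^{1/2}$, and $Z_i=Y_i\oplus Y_i^*$ for $i\geq2$.
\end{proof}

The difficulty is that after a compression $A,B$ may have no common eigenvalue, which forces $V=0$. We will create common eigenvalues by taking the direct sum of many slightly rescaled copies of the compressed tuple.

Fix a separable Hilbert space $H$, and set $\mathcal A=C((S^{N-1}_{\mathbb C,+})^{(\infty)})$. Let $\mathcal W\subset B(H)^N$ be the set of tuples $(\psi(z_i))_i$, with $\psi:\mathcal A\to B(H)$ completely positive and contractive. For $0<\varepsilon\leq1$, let $\mathcal W_\varepsilon$ be the set of tuples which are within $\sqrt\varepsilon$ of an element of $\mathcal W$, in each coordinate. These sets are convex, and compact in the weak operator topology.

Let $\nu$ be the Fej\'er probability measure on $\mathbb R$, given by $\int e^{irs}d\nu(s)=(1-|r|/\varepsilon)_+$. Let $\chi$ be the characteristic function of $\{0\}$, and set $g_s(\alpha)=\alpha^{is}$ for $\alpha>0$, and $g_s(0)=0$. For positive contractions $a,b$ and an operator $U$, we set:
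$$\Theta(b,U,a)=\int_\mathbb Rg_{-s}(b)\,U\,g_s(a)\,d\nu(s)+\chi(b)U\chi(a)$$

\begin{lemma}\label{lem:smooth}
Let $U,y_2,\ldots,y_N$ be operators on a finite dimensional subspace $H_0\subset H$, such that $U$, $a=\sum_{i\geq2}y_i^*y_i$ and $b=\sum_{i\geq2}y_iy_i^*$ are contractions. Then the following tuple, extended by $0$ on $H_0^\perp$, belongs to $\mathcal W_\varepsilon$:
$$\big(\Theta(b,U,a)(1-a)^{1/2},y_2,\ldots,y_N\big)$$
\end{lemma}

\begin{proof}
Let $p_\alpha,q_\beta$ be the spectral projections of $a,b$. For a function $\varphi$ on $\mathbb R$ we set:
$$U_\varphi=\sum_{\alpha,\beta>0}\varphi(\log\alpha-\log\beta)\,q_\beta Up_\alpha+q_0Up_0$$

Call $\varphi$ admissible if $(U_\varphi(1-a)^{1/2},y_2,\ldots,y_N)\in\mathcal W_\varepsilon$. This is a closed convex condition on the values of $\varphi$ at the finitely many numbers $\log\alpha-\log\beta$. We must prove that $\varphi(r)=(1-|r|/\varepsilon)_+$ is admissible.

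Let $\Phi\subset[-\varepsilon,0]$ be finite and nonempty. We set $E=H_0\otimes\ell^2(\Phi)$ and $Y_i=y_i\otimes c^{1/2}$, where $c\,\delta_s=e^s\delta_s$, so that $A=a\otimes c$ and $B=b\otimes c$. With $\lambda_r\delta_s=\delta_{s+r}$, consider the following partial isometries on $H_0\otimes\ell^2(\mathbb R)$:
$$T_a=\sum_{\alpha>0}p_\alpha\otimes\lambda_{\log\alpha}\quad,\quad T_b=\sum_{\beta>0}q_\beta\otimes\lambda_{\log\beta}$$

The operator $T_b^*(U\otimes1)T_a+q_0Up_0\otimes1$ is a contraction, because its two terms have orthogonal supports and orthogonal ranges. Let $V$ be its compression to $E$. For $\alpha>0$, it maps $p_\alpha H_0\otimes\delta_s$ into the sum of the spaces $q_\beta H_0\otimes\delta_{s'}$ with $\beta e^{s'}=\alpha e^s$. It also maps $\ker A$ into $\ker B$. Thus $VA=BV$, and Lemma \ref{lem:dil} applies.

We compress the resulting point by the isometry $\xi\mapsto\xi\otimes|\Phi|^{-1/2}1_\Phi$, and we get an element of $\mathcal W$. The compression of $V$ is $U_{\varphi_\Phi}$, where:
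$$\varphi_\Phi(r)=\frac{|\Phi\cap(\Phi+r)|}{|\Phi|}$$

Since $\|(1-A)^{1/2}-(1-a)^{1/2}\otimes1\|\leq\sqrt\varepsilon$ and $\|c^{1/2}-1\|\leq\sqrt\varepsilon$, the function $\varphi_\Phi$ is admissible.

Now let $F\subset\mathbb R$ be finite and nonempty, and set $\Phi_u=(F+u)\cap[-\varepsilon,0]$. Then $|\Phi_u|\,du/(\varepsilon|F|)$ is a probability measure on $\mathbb R$, so the following average is admissible:
$$\frac1{\varepsilon|F|}\int_\mathbb R|\Phi_u\cap(\Phi_u+r)|\,du=\left(1-\frac{|r|}\varepsilon\right)_+\frac{|F\cap(F+r)|}{|F|}$$

We conclude by letting $F$ run through a F\o lner sequence of the abelian group generated by the numbers $\log\alpha-\log\beta$.
\end{proof}

\begin{theorem}\label{thm:free}
We have $X^{(\infty)}=X$ for the free complex sphere $X=S^{N-1}_{\mathbb C,+}$, and for the free real sphere $X=S^{N-1}_{\mathbb R,+}$, defined by the extra relations $z_i=z_i^*$.
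\end{theorem}

\begin{proof}
Let $w$ be a point of $S^{N-1}_{\mathbb C,+}$ on $H$. Set $a=\sum_{i\geq2}w_i^*w_i$ and $b=\sum_{i\geq2}w_iw_i^*$. The polar decomposition of $w_1$ reads $w_1=U(1-a)^{1/2}$, and we have $Ua=bU$. It follows that $\Theta(b,U,a)=U$.

Choose finite rank projections $P_n,Q_n$ converging strongly to $1$, and commuting respectively with $\chi(a),\chi(b)$. Let $R_n$ be the projection onto $P_nH+Q_nH$, set $y_{i,n}=Q_nw_iP_n$, and let $a_n,b_n$ be the corresponding sums. Lemma \ref{lem:smooth}, applied on $R_nH$ with the contraction $R_nUR_n$, gives:
\begin{equation}\label{eq:approx}
\big(R_n\Theta(b_n,U,a_n)(1-a_n)^{1/2}R_n,\ y_{2,n},\ldots,y_{N,n}\big)\in\mathcal W_\varepsilon
\end{equation}

We have $a_n\to a$ strongly, and $a_n$ vanishes on $\ker a$. Hence $g(a_n)\to g(a)$ strongly, for any bounded function $g$ on $[0,1]$ which is continuous on $(0,1]$. Indeed, on $\ker a$ both operators equal $g(0)$, while for a vector orthogonal to $\ker a$ the possible discontinuity of $g$ has spectral measure zero. The same holds for $b_n$. By dominated convergence, the tuples \eqref{eq:approx} converge strongly to $w$. Thus $w\in\mathcal W_\varepsilon$ for all $\varepsilon$, and so $w\in\mathcal W$.

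Write $w_i=\psi(z_i)$. By the Schwarz inequality we have:
$$1=\sum_iw_i^*w_i\leq\sum_i\psi(z_i^*z_i)=\psi(1)\leq1$$

Thus $\psi$ is unital, and $\psi(z_i^*z_i)=w_i^*w_i$. Similarly $\psi(z_iz_i^*)=w_iw_i^*$. The generators therefore lie in the multiplicative domain of $\psi$, see \cite[Section 1.5]{boz}, so $\psi$ is a representation of $\mathcal A$. This proves the first assertion.

As for the real sphere, with coordinates $x_i$, consider the following morphism:
$$C(S^{N-1}_{\mathbb R,+})\to M_2(C(S^{N-1}_{\mathbb C,+}))\quad,\quad x_i\mapsto\begin{pmatrix}0&z_i\\z_i^*&0\end{pmatrix}$$

Its composition with $z_i\mapsto x_i$ is conjugate to $x_i\mapsto x_i\oplus(-x_i)$. Thus it is injective, and the result follows.
\end{proof}

\section{An obstruction}

We prove now that the half-lines are the only semigroups for which the matrix models are jointly faithful. We will use the following known fact, see \cite{kir}, \cite{oza}, \cite{jnv}.

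\begin{proposition}\label{prop:cep}
The full algebra $C^*(F_2\times F_2)$ has no faithful tracial state.
\end{proposition}

\begin{proof}
By Kirchberg's theorem \cite{kir}, the Connes embedding conjecture is equivalent to $C^*(F_2)\otimes_{\max}C^*(F_2)=C^*(F_2)\otimes_{\min}C^*(F_2)$. By \cite{jnv} this conjecture is false. On the other hand the extreme traces on a maximal tensor product are product traces, so every trace factorizes through the minimal tensor product.
\end{proof}

Consider the graph with vertex set $\mathbb Z$ in which $m\neq n$ are joined when $|m-n|\notin D$. Given a group $G$, let $G^{(D)}$ be the associated graph product. It is generated by copies $G^{(n)}$ of $G$, with $G^{(m)},G^{(n)}$ commuting when $m,n$ are joined. We set $G\wr_D\mathbb Z=G^{(D)}\rtimes\langle\tau\rangle$, where $\tau$ is the shift. The graph product over a full subgraph is a retract of $G^{(D)}$, and hence a subgroup.

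\begin{lemma}\label{lem:square}
If $0\notin D$ and $D$ is not a half-line, the above graph has a full subgraph which is a square.
\end{lemma}

\begin{proof}
Let $d=\min D$, so that $d\geq2$, and let $g$ be the smallest integer $>d$ which is not in $D$. Then $d,g-1\in D$. The numbers $1,g,d-1,g-d$ are not in $D$, the last one because of \eqref{eq:semi}. Thus each of $0,d$ is joined to each of $1,g$, and there are no other edges between these four vertices.
\end{proof}

\begin{theorem}\label{thm:neg}
Assume that $D$ is not a half-line, and that $N\geq3$ if $0\in D$. Then neither $C(S_D^{N-1})$ nor $C(U_{N,D})$ has a faithful tracial state. In particular, these algebras are not RFD.
\end{theorem}

\begin{proof}
Let $G=F_2=\langle h_1,h_2\rangle$ if $0\in D$, and $G=\mathbb Z=\langle h_1\rangle$ otherwise. We set $h_i=1$ for the other indices $i\leq N$, so that $h_N=1$. Let $\Gamma=G\wr_D\mathbb Z$, with $G$ identified with $G^{(0)}$. By Theorem \ref{thm:polar}, the tuple $(h_i\tau/\sqrt N)_i$ is a point of $S_D^{N-1}$ in $C^*(\Gamma)$, and $u=diag(h_i\tau)$ is a point of $U_{N,D}$.

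Let $A$ be one of our two algebras. It contains a point $z$ of $S_D^{N-1}$, and it has a morphism as follows:
$$\rho:A\to C^*(\Gamma)\subset B(H)\quad,\quad\rho(z_i)=\frac{h_i\tau}{\sqrt N}$$
Indeed, in the quantum group case we can take $z_i=N^{-1/2}\sum_ju_{ij}$, by Proposition \ref{prop:basic}.

Assume that $A$ has a faithful tracial state. Then $A\subset\mathcal M$, where $\mathcal M$ is a von Neumann algebra with a faithful normal tracial state. By \cite[2.10.2]{dix} there is a representation $\tilde\rho$ of the $C^*$-algebra $\mathcal M$, on a space containing $H$, such that $\tilde\rho(a)|_H=\rho(a)$ for $a\in A$. The elements $b\in\mathcal M$ such that $H$ reduces $\tilde\rho(b)$ form a $C^*$-algebra $\mathcal B\supset A$, and we extend $\rho$ to $\mathcal B$ by $\rho(b)=\tilde\rho(b)|_H$.

In a finite von Neumann algebra, any element $b$ can be written as $v|b|$ with $v$ unitary. We call $v$ a phase of $b$. We will use the following observation:

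\smallskip
$(*)$ If $b\in\mathcal B$ has a phase $v\in\mathcal M$, and $\rho(b)$ is a positive multiple of a unitary $\gamma$, then $v\in\mathcal B$ and $\rho(v)=\gamma$.
\smallskip

Indeed, $\tilde\rho(|b|)$ acts on $H$ as a positive scalar, so $\tilde\rho(v)$ agrees with $\gamma$ on $H$, and maps $H$ onto $H$.

Case 1: $0\in D$. Since $D\neq\mathbb N$ we have $1\notin D$, so the finite algebras $W^*(z_iz_j^*)$ and $W^*(z_i^*z_j)$ commute. For $i=1,2$, choose a phase $v_i$ of $z_iz_N^*$ in the first algebra, and a phase $w_i$ of $z_N^*z_i$ in the second. By $(*)$ these lie in $\mathcal B$, with $\rho(v_i)=h_i$ and $\rho(w_i)=\tau^{-1}h_i\tau$. These images are the standard generators of $G^{(0)}\times G^{(-1)}=F_2\times F_2\subset\Gamma$.

Case 2: $0\notin D$. Choose a polar form $z=xt$ in $\mathcal M$. The algebra $M_0$ is commutative. If $v_0\in M_0$ is a phase of $x_N$, then $z=(xv_0^*)(v_0t)$ is again a polar form, so we can assume $x_N\geq0$. Then $t$ is a phase of $z_N$, and $(*)$ gives $t\in\mathcal B$ and $\rho(t)=\tau$. Hence $x_1\in\mathcal B$, and a phase $v\in M_0$ of $x_1$ satisfies $v\in\mathcal B$ and $\rho(v)=h_1$. Consider the four unitaries $t^nvt^{-n}\in M_n$, with $n$ in the square from Lemma \ref{lem:square}. By Theorem \ref{thm:polar} they commute along the edges of this square, and their images are the standard generators of a subgroup $F_2\times F_2\subset\Gamma$.

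In both cases we obtain a morphism $C^*(F_2\times F_2)\to\mathcal B$ whose composition with $\rho$ is the canonical embedding into $C^*(\Gamma)$. Thus $C^*(F_2\times F_2)\subset\mathcal M$, which contradicts Proposition \ref{prop:cep}. The last assertion follows, since a separable RFD algebra has a faithful tracial state.
\end{proof}

\section{Zariski density}

We show here that, with one exception, the above obstruction cannot be detected by polynomials. We use two results of Green \cite{gre}. The first is that a graph product of finitely many finite groups is residually finite.

The second is the normal form theorem. Two sequences of vertices are called equivalent if they differ by swaps of consecutive entries which are joined in the graph. A sequence is reduced if no equivalent sequence has two consecutive equal entries. Fix a set $\mathcal R$ of representatives for the reduced sequences. Then each element of the graph product can be uniquely written as $g_1^{(n_1)}\cdots g_k^{(n_k)}$, with $(n_1,\ldots,n_k)\in\mathcal R$ and $g_r\neq1$, and it is not a product of fewer than $k$ elements of the vertex groups.

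Residual finiteness of graph wreath products is studied in general by Needham \cite{nee}. We give a direct proof in the case that we need.

\begin{lemma}\label{lem:rf}
If $G$ is finite and $D$ contains a positive integer, then $G\wr_D\mathbb Z$ is residually finite.
\end{lemma}

\begin{proof}
The elements outside $G^{(D)}$ survive in the quotient $\mathbb Z$. After a conjugation, it is therefore enough to consider an element $g\neq1$ of the graph product over $\{0,\ldots,n\}$. Let $e=\gcd D$. The semigroup $D$ contains all the large multiples of $e$. Choose a multiple $m>n$ of $e$ such that $D$ contains all the multiples of $e$ which are $\geq m-n$.

Joined vertices of $\mathbb Z$ are then distinct modulo $m$. Consider the image graph on $\mathbb Z_m$, and its graph product $G'$. We have a morphism $G\wr_D\mathbb Z\to G'\rtimes\mathbb Z_m$, whose target is residually finite. If $0\leq i<j\leq n$ are not joined in $\mathbb Z$, then $j-i\in D$, and our choice of $m$ gives $|j-i+km|\in D$ for all $k\in\mathbb Z$. So $i,j$ are not joined in $\mathbb Z_m$ either. Thus $\{0,\ldots,n\}$ spans the same full subgraph in both graphs, and $g$ survives in $G'$.
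\end{proof}

\begin{theorem}\label{thm:dense}
Let $X$ be freely symmetric, with $X_{class}\neq\emptyset$, and let $D\neq\{0\}$. If $0\in D$, assume that $X^{(\infty)}$ is Zariski dense in $X$. Then $X_D^{(\infty)}$ is Zariski dense in $X_D$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:half} we can assume $D\neq\emptyset$. Set $Y=X$ if $0\in D$, and $Y=X_{class}$ otherwise. Then $A_D(X)=A_D(Y)$, and the finite dimensional representations of $C(Y)$ separate $\mathcal O(Y)$. Fix a character $\epsilon$ of $C(Y)$.

Let $P\in\mathcal O(X_D)$ be nonzero. We view it in $A_D(Y)\rtimes\mathbb Z$, by Corollary \ref{cor:crossed}. By using the commutation relations, and the splitting $\mathcal O(Y)=\mathbb C1\oplus\ker\epsilon$, we can write it as a finite sum
$$P=\sum_{\mathbf n\in\mathcal R}\ \sum_{h\in\mathbb Z}\iota_{\mathbf n}(c_{\mathbf n,h})\tau^h\quad,\quad\iota_{\mathbf n}(b_1\otimes\ldots\otimes b_k)=b_1^{(n_1)}\cdots b_k^{(n_k)}$$
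where the tensors $c_{\mathbf n,h}\in V^{\otimes k}$ are not all zero, and $V\subset\mathcal O(Y)\cap\ker\epsilon$ is finite dimensional.

Choose a representation $\sigma:C(Y)\to M_K(\mathbb C)$ which is injective on $V$. The symmetric group $G=S_{K+1}$ has a nontrivial irreducible representation of dimension $K$, so $\mathbb C[G]=M_K(\mathbb C)\oplus B$, with the trivial representation belonging to $B$. The morphism $\phi=\sigma\oplus\epsilon1_B$ maps $V$ injectively into the augmentation ideal, and its image is commutative if $0\notin D$. It induces a morphism:
$$A_D(Y)\rtimes\mathbb Z\to C^*(G\wr_D\mathbb Z)$$

Consider now the following elements, with $\mathbf n\in\mathcal R$, $g_r\neq1$ and $h\in\mathbb Z$:
$$(g_1-1)^{(n_1)}\cdots(g_k-1)^{(n_k)}\tau^h$$

Each of them is equal to $g_1^{(n_1)}\cdots g_k^{(n_k)}\tau^h$ plus shorter terms, so they are linearly independent by the normal form theorem. Hence the image of $P$ is a nonzero element of the group algebra $\mathbb C[G\wr_D\mathbb Z]$. By Lemma \ref{lem:rf}, it remains nonzero in the group algebra of some finite quotient.
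\end{proof}

The exception is an analogue of Gruenberg's theorem \cite{gru}, which implies that $G\wr\mathbb Z$ is not residually finite when $G$ is not abelian.

\begin{proposition}\label{prop:zero}
If $X$ is freely symmetric, then $X_{\{0\}}^{(\infty)}=X_\emptyset$.
\end{proposition}

\begin{proof}
The inclusion ``$\supset$'' follows from Theorem \ref{thm:half}. Conversely, let $z=xt$ be a polar form of a finite dimensional point of $X_{\{0\}}$, and let $L_n$ be the span of the commutators in $M_n$. The spaces $L_n$ are linearly independent. Indeed, the algebras $M_n$ pairwise commute, so if a finite sum $\sum_ny_n$ with $y_n\in L_n$ vanishes, then each $y_n$ is central in $M_n$, and hence is zero. These spaces all have the same dimension, so they vanish. Thus $M_0$ is commutative, and $z$ is a point of $X_\emptyset$.
\end{proof}

\section{Classification results}

We can now state and prove our main result. By Corollary \ref{cor:ident}, nothing is lost by assuming $0\notin D$ when $N=2$.

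\begin{theorem}\label{thm:main}
Let $N\geq2$, and let $D\subset\mathbb N$ be a semigroup, with $0\notin D$ if $N=2$. Let $X=S_D^{N-1}$, or let $X=U_{N,D}$ with $D\neq\mathbb N$. Then $X^{(K)}\neq X$ for all finite $K$, and:
\begin{enumerate}
\item If $D=[d,\infty)$ with $0\leq d\leq\infty$, then $X^{(\infty)}=X$.
\item If $D=\{0\}$, then $X^{(\infty)}$ is the proper algebraic submanifold $X_\emptyset$.
\item Otherwise, $X^{(\infty)}$ is a proper Zariski dense subspace of $X$, and is not algebraic.
\end{enumerate}
In cases (2) and (3), the algebra $C(X)$ has no faithful tracial state.
\end{theorem}

\begin{proof}
Let $t$ be the cyclic shift of $\mathbb C^L$, and let $p$ be the projection onto a basis vector. With $x=(1-2p,1,\ldots,1)$, the tuple $z=xt/\sqrt N$ and the matrix $u=diag(x_it)$ are irreducible points of $S_\emptyset^{N-1}$ and of $U_{N,\emptyset}$. Since $L$ is arbitrary, $X^{(K)}\neq X$.

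Assertion (1) follows from Theorems \ref{thm:half} and \ref{thm:free}. In the other cases, Theorem \ref{thm:neg} shows that there is no faithful trace, and that $X^{(\infty)}\neq X$. Then (2) follows from Proposition \ref{prop:zero}, and (3) follows from Theorem \ref{thm:dense}, both applied to $S^{N-1}_{\mathbb C,+}$ and to $U_N^+$. The density assumption in Theorem \ref{thm:dense} holds for the free sphere by Theorem \ref{thm:free}. For $U_N^+$ it is Chirvasitu's theorem \cite{ch1}, \cite{ch2}, stating that the finite dimensional $*$-representations separate $\mathcal O(U_N^+)$, for all $N$.
\end{proof}

Thus the spheres $S^{N-1}_{\mathbb C,K}$ are the only easy complex spheres having a faithful matrix model. Also, the algebraicity of the spaces $X^{(K)}$, proved in \cite[Proposition 2.7]{bb1}, does not extend to $K=\infty$.

We finish with a case of (3) where $X^{(\infty)}$ can be computed. In \cite[Definition 6.9]{bb1}, a space $X^{\{K\}}$ is defined by letting $C(X^{\{K\}})$ be the subalgebra of $C(X)^{\otimes K}\rtimes\mathbb Z_K$ generated by the elements $(z_i\otimes1\otimes\ldots\otimes1)\kappa$, where $\kappa$ is the cyclic shift, and a presentation of it is asked for. For $X$ invariant under the circle, the algebra $\mathcal O(X^{\{K\}})$ was recently described by Mang \cite{ma2}. At the $C^*$-level the answer depends on the choice of the tensor product.

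\begin{theorem}
Let $X$ be freely symmetric, and let $D=K\mathbb N$ with $K\geq1$.
\begin{enumerate}
\item For the maximal tensor product, $X^{\{K\}}=X_D$. Thus $X^{\{K\}}$ is obtained from $X$ by imposing the relations $(R_n)$, for all $n$ not divisible by $K$.
\item For the minimal tensor product, if $X^{(\infty)}=X$, then $X^{\{K\}}=X_D^{(\infty)}$.
\end{enumerate}
In particular, for $N\geq3$ and $K\geq2$, the minimal version of $(S^{N-1}_{\mathbb C,+})^{\{K\}}$ is not algebraic.
\end{theorem}

\begin{proof}
In both cases $X^{\{K\}}\subset X_D$, by free symmetry and the last assertion of Theorem \ref{thm:polar}. In case (2) the algebra $C(X)^{\otimes K}\rtimes\mathbb Z_K\subset M_K(C(X)^{\otimes K})$ is RFD, so we even have $X^{\{K\}}\subset X_D^{(\infty)}$.

For the converse, let $\mathcal F=A_\mathbb N(X)$ be the free product of copies of $C(X)$ indexed by $\mathbb Z$, and let $\mathcal E=\mathcal F\rtimes\langle v\rangle$ be its crossed product by the shift. We have $A_D(X)=\mathcal F^{\otimes_{\max}K}$, where $x^{(r+qK)}$ is the $q$-th copy in the $r$-th factor, for $0\leq r<K$. For either tensor product we have:
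$$\mathcal E^{\otimes K}\rtimes\mathbb Z_K=\mathcal F^{\otimes K}\rtimes(\mathbb Z\wr\mathbb Z_K)$$

The element $\tau=(v\otimes1\otimes\ldots\otimes1)\kappa$ of the amenable group $\mathbb Z\wr\mathbb Z_K$ has infinite order, and acts by $x^{(n)}\mapsto x^{(n+1)}$. So the above algebra contains $\mathcal F^{\otimes K}\rtimes\langle\tau\rangle$. The morphism $C(X)\to\mathcal E$ given by $z\mapsto x^{(0)}v$ therefore induces a morphism:
$$C(X^{\{K\}})\to\mathcal F^{\otimes K}\rtimes\langle\tau\rangle\quad,\quad z_i\mapsto x_i^{(0)}\tau$$

By Corollary \ref{cor:crossed}, any point of $X_D$ extends to a representation of the algebra on the right, when the tensor product is maximal. If the point is finite dimensional, this extension factorizes through the minimal tensor product. This proves (1) and (2). The last assertion follows from Theorems \ref{thm:free} and \ref{thm:main}.
\end{proof}

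\end{document}
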